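# The trace of selective sweeps in the spatial Λ-Fleming-Viot process

Claude

*Autonomous unpublished manuscript*

**Abstract.** What does natural selection do to the genealogy at a linked neutral locus, when the population occupies a two-dimensional continuum and neighbourhood size is small? We answer this for the spatial Λ-Fleming-Viot process on a torus of side $L$, for all selection coefficients $s\to0$ with $sL^2\ge(\log L)^{20}$. A sweep drags lineages straight towards its origin through independent exponential distances, and merges those that arrive. The stretch of chromosome affected has map length of order $\sqrt{s\log(1/s)}/L$, and we find the constant. Thus strong genetic drift, although it slows a sweep, widens its trace by an unbounded factor. Under recurrent sweeps we locate the threshold at which the genealogy ceases to be Kingman's coalescent, and identify the coalescents that replace it. The proof rests on an exact identity between recombination and selection along the true ancestral lineage.

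## 1 Introduction

This paper has a biological goal and a mathematical one. The first is to determine the trace that selective sweeps leave at a linked neutral locus in a two-dimensional population. The second is to describe the true ancestral lineage, which is hidden among the exponentially many potential lineages of a spatial ancestral selection graph.

Etheridge, Freeman, Penington and Straulino (2017), henceforth EFPS, asked when selection can be detected in such a population if genetic drift is locally strong. They worked with the spatial Λ-Fleming-Viot process with selection (SΛFVS). They proved that, for a small selection coefficient $s$, the potential ancestors of an individual form approximately a branching Brownian motion. Its branching rate is of order $s/\log(1/s)$ rather than $s$, which suggests that drift hides selection.

Their theorem follows potential ancestors through a bounded number of effective branchings. It involves neither the true genealogy nor a linked locus, and a sweep across a large habitat lasts for an unbounded number of branchings. For unstructured populations, the genealogy at a linked locus was found by Schweinsberg and Durrett (2005), Durrett and Schweinsberg (2005) and Etheridge, Pfaffelhuber and Wakolbinger (2006). For a continuum we know only of heuristics and simulations, notably those of Barton, Etheridge, Kelleher and Véber (2013).

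Our first result, Theorem 2.3, gives the genealogy of a sample after a single new mutation has swept to fixation. Suppose that lineages jump at rate $\lambda$ and have variance $\sigma^2$ per unit time, and let $r$ be the recombination probability. An individual at distance $d$ from the origin of the sweep inherits its neutral gene from the original mutant with probability asymptotic to

$$
\exp\left(-rd\sqrt{\frac{\lambda\kappa}{2\sigma^2s\log(1/s)}}\right).\tag{1.1}
$$

Here $\kappa$ is a constant, equal to the neighbourhood size when all reproduction events have the same radius.

The classical rule puts the recombination rate times the duration of the sweep in the exponent. Here that rule is wrong by a factor of $\log(1/s)/\kappa$, even if the correct duration is used. The trace is in fact *wider* than that of a deterministic Fisher wave, by a factor of $\sqrt{\log(1/s)/\kappa}$.

Our second result, Theorem 2.4, concerns recurrent sweeps. If sweeps within the range given by (1.1) occur at rate $\nu$, they change the limiting genealogy precisely when $\nu L^2\log L$ does not tend to zero. Above this threshold we obtain first a Λ-coalescent and then a spatial coalescent in which lineages make long jumps.

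Section 2 gives the model, the results and a sketch of the argument. Section 3 discusses their biological context, and Section 4 contains the proofs.

## 2 The model and main results

### 2.1 The model

Let $\mathbb T_L=\mathbb R^2/L\mathbb Z^2$ and $\mathbb T=\mathbb T_1$, and write $|x-y|$ for distance on either torus. Fix an impact $u\in(0,1]$ and a finite nonzero measure $\mu$ on $(0,\mathcal R]$ whose support contains $\mathcal R$.

Reproduction *events* form a Poisson point process on $\mathbb R\times\mathbb T_L\times(0,\mathcal R]$ with intensity $dt\,dx\,\mu(dR)$. The event $(t,x,R)$ covers the ball $B(x,R)$. We construct types and genealogies together, in the manner of Véber and Wakolbinger (2015).

An *individual* is a space-time point $(t,y)$ carrying an independent coin, with success probability $u$, for each earlier event that covers $y$. It was *born* in the most recent of these events whose coin succeeds.

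Each event has a *first* and a *second potential parent*. These are individuals at the time of the event, placed independently and uniformly in its ball. Independently, the event is *selective* with probability $s$, *recombinant* with probability $r$, and *plain* with probability $1-s-r$.

**Definition 2.1 (A sweep with a linked locus).** Add an event $e_0=(0,0,\mathcal R)$ of type $A$, and give all earlier events type $a$. Individuals have the type of the event in which they were born. A later event has type $A$ if its first potential parent does, or if it is selective and its second potential parent does. Otherwise it has type $a$.

An event is *decisive* if it is selective, its first potential parent has type $a$, and its second has type $A$.

- At the *selected locus*, the parent of an event is its second potential parent if the event is decisive, and its first otherwise.
- At the *neutral locus*, the parent is the second potential parent if the event is decisive or recombinant, and the first otherwise.

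Let $w_t(y)$ be the probability, given the events and their types, that an individual at $y$ just after time $t$ has type $A$. Then $1-w$ is the SΛFVS of EFPS, on the torus. Write

$$
M_t=\int_{\mathbb T_L}w_t(y)\,dy,\qquad \mathrm{Fix}=\{M_t\to L^2\text{ as }t\to\infty\}.
$$

Tracing backwards in time, the *lineage* of an individual at either locus stays put until its birth event, jumps to the parent of that event, and so on. Lineages that reach the same event merge.

A *potential lineage* goes to the first potential parent at each event, except that at a selective event it may *switch* to the second. The potential lineages make up the dual process of EFPS. The one that never switches is the *free path*. It is a rotationally symmetric compound Poisson process with bounded jumps and jump rate

$$
\lambda=u\int\pi R^2\,\mu(dR).
$$

We write $\sigma^2$ for the variance of each of its coordinates per unit time.

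In the same model on $\mathbb R^2$, take the two potential parents of the event in which a given individual was born. Let $Z_t$ be the separation of their free paths after time $t$, and let $\zeta$ be the time at which these paths merge. By the results of EFPS, recalled in Proposition 4.1, there is $\kappa\in(0,\infty)$ such that

$$
q(t):=\mathbb P[\zeta>t]\sim\frac{\kappa}{\log t}.\tag{2.1}
$$

If all events have the same radius, $\kappa$ is the neighbourhood size (Lemma 4.10).

### 2.2 The main results

We keep $u$ and $\mu$ fixed and take limits along any sequence for which

$$
L\to\infty,\qquad s\to0,\qquad sL^2\ge(\log L)^{20}.\tag{2.2}
$$

Define

$$
V=\frac{\lambda\kappa s}{\log(1/s)},\qquad c=\sigma\sqrt{2V},\qquad \ell=\frac cV,\qquad t_*=\frac Lc,
$$

$$
r_*=\frac{s\ell}{L}=\frac\sigma L\sqrt{\frac{2s\log(1/s)}{\lambda\kappa}}.
$$

We shall see that the sweep advances at speed asymptotic to $c$, so that it has crossed the torus by time $t_*$.

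**Definition 2.2 (Radial merger).** Let $o\in\mathbb T$ and $\rho\in[0,\infty]$. In a *radial merger with origin $o$ and parameter $\rho$*, each of finitely many particles moves towards $o$ along a shortest path. It travels an independent exponential distance of rate $\rho$, stopping if it reaches $o$. The particles that reach $o$ merge. The exponential distance is infinite if $\rho=0$ and zero if $\rho=\infty$.

**Theorem 2.3.** *Assume (2.2), $r\le s/(\log L)^2$ and $r/r_*\to\rho\in[0,\infty]$. Let $x_1,\dots,x_k\in(-\frac12,\frac12)^2\setminus\{0\}$ lie on distinct rays from $0$. At time $t_*$, sample individuals at positions $L(x_i+o(1))$, and trace their lineages at the neutral locus to just before time $0$.*

*Conditionally on $\mathrm{Fix}$, the ancestral partition and the positions of the ancestors, divided by $L$, converge jointly in distribution to the outcome of a radial merger of $x_1,\dots,x_k$ with origin $0$ and parameter $\rho$. The $i$th lineage passes through $e_0$ with probability tending to $e^{-\rho|x_i|}$, and these events are asymptotically independent.*

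The upper bound on $r$ is automatic when $\rho<\infty$. Condition (2.2) places no upper bound on $L$ in terms of $s$, so the conclusion also holds if first $L\to\infty$ and then $s\to0$. Its lower bound on $s$ is optimal up to the logarithmic factor (Remark 4.9).

We turn to recurrent sweeps. Fix a compactly supported probability measure $\Gamma$ on $[0,\infty)$. Sweeps begin at the times of a Poisson process of rate $\nu=\nu_L$. Independently, each has a uniform origin and recombination probability $\rho r_*$, where $\rho$ has law $\Gamma$.

From the start of one sweep to the start of the next, ancestry is governed by an independent copy of Definition 2.1, translated to that origin and conditioned on fixation. As in Durrett and Schweinsberg (2005), only one locus is therefore under selection at a time. Put

$$
T_L=\frac{L^2\log L}{2\pi\sigma^2},\qquad \varphi(\rho)=\int_{\mathbb T}e^{-\rho|x|}\,dx.
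$$

**Theorem 2.4.** *Assume (2.2) and $\nu t_*\to0$. Sample individuals at $Lx_1,\dots,Lx_k$, where the $x_i\in\mathbb T$ are distinct. Their genealogy at the neutral locus has the following limits, in the sense of finite-dimensional distributions.*

1. *Suppose that $\nu L^2\to0$ and $\nu T_L\to\gamma\in[0,\infty]$. In time units of $(\nu+1/T_L)^{-1}$, the ancestral partition converges to the following Λ-coalescent. Each pair of blocks merges at rate $1/(1+\gamma)$. In addition, at rate $1-1/(1+\gamma)$, a value $\rho$ is drawn from $\Gamma$, each block is marked independently with probability $\varphi(\rho)$, and the marked blocks merge.*

2. *Suppose that $\nu L^2\to\alpha\in(0,\infty]$. In time units of $1/\nu$ and space units of $L$, the lineages and their partition converge to a system of Brownian particles on $\mathbb T$, with variance $\sigma^2/\alpha$. The particles move independently, except that at rate one they undergo a radial merger with uniform origin and parameter drawn from $\Gamma$.*

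In particular, the limit is Kingman's coalescent exactly when $\nu L^2\log L\to0$.

### 2.3 Sketch of proof

A neutral gene escapes from the sweep by recombining with an individual of type $a$. A direct calculation of the escape rate would require the microscopic pattern of types around the true lineage, at the tip of a fluctuating front. We avoid this calculation in two steps.

First, an escape and a decisive event both require one potential parent of each type. Their rates are therefore in the exact ratio $r/s$, whatever the local pattern. It is enough to count the decisive events on the lineage at the selected locus.

Second, at a decisive event the free path of the rejected parent cannot merge with the true lineage, since it would then have type $A$. By (2.1), opportunities for such switches occur at rate about $V$. The expected number of candidate lineages that make $K$ switches and travel a distance $d$ in time $t$ is therefore roughly

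$$
\frac{(Vt)^K}{K!}\exp\left(-\frac{d^2}{2\sigma^2t}\right).
$$

When $d\approx ct$, this is exponentially small unless $K\approx Vt$.

We show that, once the true lineage meets the front, it must return to the origin at speed $c$. It therefore moves in a straight line and meets one decisive event per distance $\ell$. Escapes then occur at rate $r/(s\ell)$ per unit distance, which is (1.1).

## 3 Biological background

This section is not needed for the proofs.

Maynard Smith and Haigh (1974) observed that a favourable mutation carries linked neutral variants along with it. Kaplan, Hudson and Langley (1989) described this backwards in time, by conditioning on the frequency of the favoured type and following lineages between the two genetic backgrounds. We use the same conditioning in Lemma 4.2. The role of $r/s$ in that lemma is reminiscent of the marked Yule trees of Schweinsberg and Durrett (2005) and Etheridge, Pfaffelhuber and Wakolbinger (2006).

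In a continuum, the favoured type advances as a wave. For the biased voter model, linear growth is due to Bramson and Griffeath (1981), whose idea of steering a dual lineage we use in Lemma 4.6. The weak-selection speed on lattices was found by Durrett, Foo and Leder (2016) and by Foo, Gunnarsson, Leder and Storey (2020). Our $c$ is its continuum counterpart. Barton, Etheridge, Kelleher and Véber (2013) developed the picture of lineages that are carried by the front until they recombine, and Allman and Weissman (2018) studied its effect on the locations of ancestors.

Theorem 2.3 proves that picture for widely separated lineages, and finds the rate of escape under strong drift. Most recombinations are between close relatives and have no lasting effect, as Etheridge and Véber (2012) found for neutral loci. Drift thus reduces selection and recombination by the same factor, $\kappa/\log(1/s)$. The speed of the wave falls only by the square root of this factor, so the trace becomes wider. At a linked locus, the conclusion suggested by the branching rate alone is reversed.

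Theorem 2.4 is a spatial form of the genetic draft of Gillespie (2000). The sizes of its mergers reflect the geometry of the habitat. Since $\varphi(\rho)\sim2\pi/\rho^2$, the map length within which a sweep captures more than a small fraction $p$ of the population is proportional to $p^{-1/2}$. In an unstructured population it is proportional to $\log(1/p)$.

We do not treat overlapping sweeps, the range $1\le sL^2<(\log L)^{20}$, or the exact constant when $s$ is fixed.

## 4 Proofs of Theorems 2.3 and 2.4

We assume (2.2) and take $L$ large. The letter $C$ denotes a constant that may change from line to line, and $\mathcal F_t$ is generated by the events up to time $t$ with all their marks. Displacements on the torus are measured after lifting paths to the plane. Put

$$
n=L/\ell=Vt_*.
$$

Then

$$
n\ge C^{-1}(\log L)^{19/2},\qquad t_*=\frac{n\ell^2}{2\sigma^2}=\frac{L^2}{2\sigma^2n},\qquad \frac{nr}{s}=\frac r{r_*}.
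$$

The expected number of events in $[0,t_*]$ is at most $CL^4$. We call a probability *negligible* if it is $O(L^{-3})$. Since $\mathbb P[\mathrm{Fix}]\ge L^{-2}$ by Lemma 4.5 below, negligible probabilities still tend to zero after conditioning on fixation.

We use the following input.

**Proposition 4.1 (EFPS).** *Consider the model on $\mathbb R^2$.*

(a) *The relation (2.1) holds. Given $\zeta>t$, the vector $Z_t/\sqrt t$ converges in law to a nondegenerate Gaussian.*

(b) *Take $s=(\log m)/m$, and divide time by $m$ and space by $\sqrt m$. The potential lineages of an individual can be coupled with binary branching Brownian motion, of branching rate $\lambda\kappa$ and variance $\sigma^2$, as follows. On any bounded time interval, the Hausdorff distance between the two sets of paths, in the uniform norm, tends to zero in probability as $m\to\infty$.*

Part (b) is Theorem 2.7 of EFPS, with the branching rate identified in its proof. Part (a) follows from their Lemmas 4.4, 4.9 and 4.10 and the central limit theorem. Those lemmas say that the pair reaches separation $\sqrt t/(\log t)^4$ within time $t/(\log t)^4$ with probability $(\kappa+o(1))/\log t$. Otherwise it has merged by then, outside an event of probability $o(1/\log t)$. A pair that has separated interacts again before time $t$ with probability $o(1)$.

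### 4.1 Recombination and decisive events

For an event $e$ at time $t>0$, let $p_e$ be the average of $w_{t-}$ over its ball. Let $\mathcal G$ be generated by the times, balls and types of all events.

**Lemma 4.2.** *Suppose that $r\le s$. The conditional law given $\mathcal G$ of the genealogy at the neutral locus is unchanged if parents are instead chosen by the following rules, with independent choices at different events.*

- *At a decisive event, take the first potential parent with probability $r/s$ (an* escape*), and the second otherwise.*
- *At any other event of type $A$, take the first potential parent.*
- *At an event of type $a$, with probability $rp_e/(1-sp_e)$ take a new uniform individual in the ball, conditioned to have type $A$ (a* capture*). Otherwise take the first potential parent.*

Thus a neutral lineage that starts in type $A$ follows the selected lineage until it escapes. It then follows a free path unless it is captured. In particular, if the selected lineage has $K$ decisive events, the probability of never leaving type $A$ is exactly the expectation of $(1-r/s)^K$.

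**Lemma 4.3.** *Fix $\varepsilon>0$. Outside an event of negligible probability, the following holds for the free path, traced to time $0$, of every potential parent of every event in $(0,t_*]$. The path stays within $\varepsilon L$ of its starting point. If its starting individual has type $a$, the events on the path satisfy $s\sum_ep_e\le10\log L$.*

*Proof (of Lemma 4.2).* The marks of an event consist of its kind (selective, recombinant or plain) and its two potential parents, with their coins. Given the times and balls, the type of an event is determined by its own marks and the types of earlier events. Prescribing all the types therefore imposes a separate condition on the marks of each event. It follows that the marks of different events are independent given $\mathcal G$, and it suffices to compare the two rules at a single event.

Write $p=p_e$. Before we condition on the type of $e$, its potential parents independently have type $A$ with probability $p$. Under either rule, given the types of the event and of its neutral parent, that parent is a uniform individual conditioned on its type. So we need only compare the probabilities that these two types differ.

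Under Definition 2.1, each of the combinations $(A,a)$ and $(a,A)$ has probability $rp(1-p)$. Under the new rules their probabilities are

$$
sp(1-p)\cdot\frac rs\qquad\text{and}\qquad(1-p)(1-sp)\cdot\frac{rp}{1-sp}.
$$

Both equal $rp(1-p)$. ∎

*Proof (of Lemma 4.3).* By Bernstein's maximal inequality, a free path moves farther than $\varepsilon L$ in time $t_*$ with probability at most $Ce^{-n/C}$.

For the second assertion, condition on all times, balls and first potential parents. This determines the free path. Reveal the remaining marks forwards in time. Given the past, an event $e$ on the path has probability $sp_e$ of being selective with a second potential parent of type $A$. If this happens, all later events on the path have type $A$, and so does the starting individual.

Multiply the indicator that this has not yet happened by $\exp(s\sum p_e)$, where the sum is over the events on the path revealed so far. Since $(1-z)e^z\le1$, the product is a supermartingale. The probability that the starting individual has type $a$ and $s\sum p_e>10\log L$ is therefore at most $L^{-10}$.

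Summing both bounds over the events in $(0,t_*]$ completes the proof. ∎

### 4.2 Counting lineages

Call a potential lineage *reduced* if, after each switch, it does not merge with the free path of the rejected first parent before its next switch or its end.

Type $A$ is inherited along free paths. Hence the free path of an individual of type $a$ contains no event of type $A$. It follows that **every segment of the selected lineage of a type $A$ individual, at positive times, is reduced.** Its switches are exactly its decisive events.

**Lemma 4.4.** *Fix $v\in\mathbb R^2$, $\beta>0$, $\varepsilon>0$ and $t\in[0,1]$. Outside an event of negligible probability, the following holds. Take any reduced potential lineage that starts at a potential parent of an event at a time $(t+h)t_*\le t_*$, and is traced to time $tt_*$. If it has displacement $Ly$ and makes $nk$ switches, then*

$$
2v\cdot y+k\log\beta\le(|v|^2+\beta)h+\varepsilon.\tag{4.1}
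$$

*Proof.* Put $\theta=2v/\ell$. If $X$ is the displacement of a free path, then $\mathbb E e^{\theta\cdot X_z}=e^{\psi z}$, where

$$
0\le\psi=(|v|^2+o(1))V.
$$

Give a potential lineage the weight

$$
\beta^{\#\text{switches}}\exp(\theta\cdot\text{displacement}),
$$

and let $F(z)$ be the expected total weight of the reduced lineages of duration $z$ from one individual.

Let $X'_z$ be the displacement caused by a switch followed by a free path of duration $z$. Set $f(z)=\mathbb E[e^{\theta\cdot X'_z};\zeta>z]$, where $\zeta$ is now the time of merging with the rejected path on the torus. A lineage meets selective events at rate $\lambda s$. Decomposing at the switches and using the Markov property gives

$$
F=\sum_{j\ge0}(\beta\lambda s)^j\,e^{\psi\,\cdot}*f^{*j}.\tag{4.2}
$$

Let $z_0=s^{-1}(\log(1/s))^{-2}$. Then $|\theta|^2z_0=O((\log(1/s))^{-3})$. Consequently $f\le2$ on $[0,z_0]$, and

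$$
\mathbb E\big|e^{\theta\cdot X'_{z_0}}-1\big|=O\big((\log(1/s))^{-3/2}\big).
$$

Up to time $z_0$, the pairs on the torus and on the plane can be coupled to agree outside an event of probability $Cz_0/L^2\le C(\log L)^{-20}$. By (2.1), therefore, $\lambda sf(z_0)\le(1+o(1))V$. For $z\ge z_0$, dropping the restriction after time $z_0$ gives $f(z)\le f(z_0)e^{\psi z}$.

With $b=\psi+(\beta+\varepsilon/4)V$, these bounds yield

$$
\beta\lambda s\int_0^\infty e^{-bz}f(z)\,dz
\le2\beta\lambda sz_0+\frac{\beta+o(1)}{\beta+\varepsilon/4}.
$$

The right side is eventually bounded away from $1$ from below. By (4.2), $F(z)\le Ce^{bz}$ for all $z$.

By Markov's inequality, a given starting individual has a reduced lineage violating (4.1) with probability at most $Ce^{-\varepsilon n/2}$. Summing over starting events with Mecke's formula gives the negligible bound $CL^4e^{-\varepsilon n/2}$. ∎

Take $\beta=1$, and let $v$ range over a fine finite net of unit vectors. We see that, for every $\varepsilon>0$ and outside an event of negligible probability, all the lineages in the lemma satisfy

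$$
|y|\le h+\varepsilon.\tag{4.3}
$$

Both (4.1) and (4.3) also apply to segments that start between events. Removing the first event changes the displacement by at most $2\mathcal R$ and the number of switches by at most one.

### 4.3 Establishment of the mutation

We now replace conditioning on fixation by conditioning on an early event. Set

$$
M^*=\ell^2(\log L)^7,\qquad\tau=\inf\{t:M_t\ge M^*\},\qquad G=\{\tau\le\ell^2(\log L)^9\}.
$$

Note that $M^*=o(L^2)$, and that $\tau=o(t_*)$ on $G$.

**Lemma 4.5.** *We have $\mathbb P[\mathrm{Fix}]\asymp s$ and $\mathbb P[\mathrm{Fix}\,\triangle\,G]=o(s)$.*

*Proof.* For a configuration $w$ of mass $M$, let

$$
g(z)=\int_{\mathbb T_L}w(x)(1-w(x+z))\,dx.
$$

This function is even. It is also subadditive, because $a_1(1-a_3)\le a_1(1-a_2)+a_2(1-a_3)$ for $a_i\in[0,1]$.

Let $h(R)$ be the mean of $g(z_1-z_2)$ for independent uniform points $z_1,z_2$ in a ball of radius $R$. Equivalently, $h(R)=\int p(1-p)\,dx$, where $p$ is the average of $w$ over $B(x,R)$. With $m_R=u\pi R^2$, put

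$$
H=\int m_Rh(R)\,\mu(dR),\qquad \widetilde H=\int m_R^2h(R)\,\mu(dR).
$$

For $R\ge\mathcal R/2$, subadditivity gives

$$
\sup_{|z|\le2\mathcal R}g(z)\le C\int_{|z|\le\mathcal R/2}g(z)\,dz\le Ch(R).
$$

Hence $\widetilde H\asymp H$. Since $\int g=M(L^2-M)$, subadditivity also gives $M(L^2-M)\le C_LH$, with a constant depending on $L$. Finally, $H\le\lambda M$.

*Step 1: the probability of fixation.* An event changes $M$ by $m_R(\chi-p)$, where $\chi$ is a Bernoulli variable of mean $p+sp(1-p)$. Therefore

$$
M_t-s\int_0^tH_z\,dz\quad\text{is a martingale}.\tag{4.4}
$$

Since $M$ is bounded, it converges and $\int_0^\infty H_t\,dt<\infty$. Its limit must be $0$ or $L^2$.

For fixed $b>0$, Taylor expansion shows that the drift of $e^{-bsM}$ is

$$
s^2e^{-bsM}\left(-bH+\tfrac12b^2(1+O(s))\widetilde H\right).
$$

This is nonpositive for a small constant $b=b_1$ and nonnegative for a large constant $b=b_2$. By optional stopping,

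$$
\frac{1-e^{-b_1sM_t}}{1-e^{-b_1sL^2}}\le\mathbb P[\mathrm{Fix}\mid\mathcal F_t]\le\frac{1-e^{-b_2sM_t}}{1-e^{-b_2sL^2}}.\tag{4.5}
$$

In particular $\mathbb P[\mathrm{Fix}]\asymp s$. Moreover, given $\mathcal F_\tau$ and $\tau<\infty$, fixation fails with probability at most $e^{-b_1sM^*}=o(1)$. It remains to prove that $\mathbb P[G^c\mid\mathrm{Fix}]\to0$.

*Step 2: a lower bound on $H$.* Suppose that $0<M\le M^*$, and let $\bar g(d)$ be the average of $g$ over the circle of radius $d$. We have

$$
g(z)=M-\int w(x)w(x+z)\,dx,
$$

and the last term has integral $M^2$ in $z$. The average of $g$ over the centred disc of area $2M$ is thus at least $M/2$. So $\bar g(d')\ge M/2$ for some $d'\le\sqrt M$.

A vector of length $d'$ is a sum of at most $2+d'/d$ vectors of length $d$. Averaging this decomposition over rotations gives

$$
\bar g(d)\ge\frac{M}{2(2+\sqrt M/d)}\ge\frac16\min(M,d^2).\tag{4.6}
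$$

Now $H=\lambda\,\mathbb E g(Z_0)$, with $Z_0$ as in Section 2.1. To bound $\mathbb E[H_{t+1/s}\mid\mathcal F_t]$, trace the two free paths back for time $1/s$. Consider the event that they do not merge, stay within $L/4$ of each other, meet at most $4\lambda/s$ events, and end at least $s^{-1/2}$ apart.

On this event the pair evolves as it does on the plane, and the event is invariant under rotations. By Proposition 4.1(a), its probability is at least $1/(C\log(1/s))$.

Given such paths, none of their events is selective with probability at least $(1-s)^{4\lambda/s}\ge1/C$. In that case the two individuals have the types of their ancestors at time $t$, and those types are independent given the positions and $w_t$. Using (4.6), we obtain

$$
\mathbb E[H_{t+1/s}\mid\mathcal F_t]\ge\frac{\min(M_t,1/s)}{C\log L}\qquad\text{on }\{t<\tau\}.\tag{4.7}
$$

*Step 3: the time to establishment.* Applying (4.5), (4.7) and (4.4) in turn,

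$$
\begin{aligned}
\mathbb E[\tau;\mathrm{Fix}]
&\le Cs\,\mathbb E\int_0^\tau\min(M_t,1/s)\,dt\\
&\le C(\log L)\,s\,\mathbb E\int_0^{\tau+1/s}H_t\,dt
\le C(\log L)\,\mathbb EM_{\tau+1/s}.
\end{aligned}
$$

Here $M_\infty=0$ on $\{\tau=\infty\}$. Because $H\le\lambda M$, the expected mass grows by a factor of at most $e^\lambda$ in time $1/s$. Hence

$$
\mathbb EM_{\tau+1/s}\le CM^*\,\mathbb P[\tau<\infty]\le CM^*\,\mathbb P[\mathrm{Fix}].
$$

Thus $\mathbb E[\tau\mid\mathrm{Fix}]\le C\ell^2(\log L)^8$, and Markov's inequality completes the proof. ∎

From now on we use $\mathbb P^*=\mathbb P[\,\cdot\mid G]$. By Lemma 4.5, its total variation distance from $\mathbb P[\,\cdot\mid\mathrm{Fix}]$ tends to zero. Since $G\in\mathcal G$, Lemma 4.2 applies under $\mathbb P^*$.

### 4.4 The advance of the wave

**Lemma 4.6.** *For each $\varepsilon>0$ there are $b,C>0$ with the following property. Let $y,z\in\mathbb T_L$ and $t\ge(1+\varepsilon)|y-z|/c$. Trace the potential lineages of an individual at $y$ for time $t$, and let $D$ be the distance from $z$ to the nearest endpoint. Then $\mathbb Ee^{bD/\ell}\le C$.*

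**Lemma 4.7.** *Fix $\delta\in(0,1/4)$. Uniformly over $y\in\mathbb T$ and $t\in[|y|+\delta,1]$, an individual at position $Ly$ and time $tt_*$ has type $A$ with $\mathbb P^*$-probability tending to one.*

*Proof (of Lemma 4.6).* Let $m\ge3$ be the least integer with $(\log m)/m\le s$. Then $Vm\to\lambda\kappa$, and we may apply Proposition 4.1(b) after ignoring some selective events. In space units of $\ell$ and time units of $1/V$, the limiting branching Brownian motion has the unit disc as its asymptotic shape (Biggins, 1978). Since $\ell=o(L)$, the torus has no effect on bounded times in these units.

Consequently, given $\eta>0$, the following holds for every large fixed $T$ and all sufficiently large $L$. For any prescribed direction, with probability at least $1-\eta$, some potential lineage of duration $T/V$ ends within $\eta T\ell$ of the point at distance $T\ell$ in that direction.

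We build a lineage in steps of duration $T/V$. Let $D_j$ be its distance from $z$ after $j$ steps. If $D_j\ge T\ell$, aim towards $z$ and take a lineage as above, if there is one. In all other cases take the free path, whose displacement we call $X$.

When $D_j\ge T\ell$, the increment $(D_{j+1}-D_j)/\ell$ is at most $\xi$, where $\xi=-(1-\eta)T$ on success and $\xi=|X|/\ell$ on failure. The variable $\xi$ has exponential moments that are bounded uniformly in $L$, and

$$
\mathbb E\xi\le-(1-\eta)^2T+C\sqrt T\le-\frac{T}{1+\varepsilon/2}
$$

for $\eta$ small and $T$ large. For a sufficiently small $b>0$, and whatever the value of $D_j$, it follows that

$$
\mathbb E[e^{bD_{j+1}/\ell}\mid D_j]\le e^{-bT/(1+\varepsilon)}e^{bD_j/\ell}+C.
$$

Iterate this $\lfloor tV/T\rfloor$ times, use $tV\ge(1+\varepsilon)D_0/\ell$, and follow the free path for the remaining time. ∎

*Proof (of Lemma 4.7).* Every event of type $A$ is joined to $e_0$ by a reduced lineage. By (4.3), with $\mathbb P^*$-probability tending to one, $w_\tau$ is supported within $\delta L/4$ of the origin. Condition on $\mathcal F_\tau$ and assume that this holds. The events after $\tau$ have their unconditioned law.

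Divide the torus into squares of side $\Delta\asymp\ell(\log L)^2$. Colour them with at most $C(\log L)^2$ colours, so that squares of the same colour are at least $\Delta\log L$ apart. Some colour carries mass at least $M^*/(C(\log L)^2)$ under $w_\tau$. Let $Q_1,Q_2,\dots$ be the squares of this colour that have positive mass.

Apply Lemma 4.6, with $\varepsilon=\delta/3$, to the centre of each $Q_j$. Outside an event of probability $CL^2e^{-b\Delta/\ell}=o(1)$, our individual has a potential ancestor at time $\tau+\Delta^2$ within $\Delta$ of every one of these centres. Choose one for each square, and follow their free paths to time $\tau$.

Outside an event of probability $CL^2e^{-(\log L)^2/C}$, none of these paths moves farther than $(\Delta\log L)/4$. They can therefore be coupled with independent random walks, with an error probability that tends to zero.

The jump distribution has a bounded density. By the local limit theorem, the $j$th walk has density at least $1/(C\Delta^2)$ throughout $Q_j$ at time $\tau$. Given their positions, distinct ancestors have independent types. The probability that none has type $A$ is therefore at most

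$$
\exp\left(-\frac{1}{C\Delta^2}\sum_j\int_{Q_j}w_\tau\right)+o(1)\le e^{-(\log L)/C}+o(1).
$$

An individual with a potential ancestor of type $A$ has type $A$, so the lemma follows. ∎

### 4.5 The genealogy of one sweep

We can now describe the true lineage at the selected locus.

**Proposition 4.8.** *Let $x\in(-\frac12,\frac12)^2\setminus\{0\}$, and sample an individual at $L(x+o(1))$ at time $t_*$. Let $LY(t)$ be the position of its selected lineage at time $tt_*$. Let $K(t)$ be the number of decisive events on that lineage in $(tt_*,t_*]$.*

*With $\mathbb P^*$-probability tending to one, the lineage passes through $e_0$. Moreover, in $\mathbb P^*$-probability and uniformly for $t\in[0,1]$,*

$$
Y(t)\to x\min(1,t/|x|),\qquad K(t)/n\to(|x|-t)_+.
$$

*Proof.* Fix a small $\delta>0$ and put $t'=|x|+\delta$. All statements below hold with $\mathbb P^*$-probability tending to one.

The free path from the sample stays within $o(L)$ of $Lx$ until time $t't_*$. Its position at that time is independent of $\mathcal F_{t't_*}$, so by Lemma 4.7 the ancestor it has reached is of type $A$. Hence the selected lineage coincides with the free path down to that time, and $K(t')=0$. It then continues through events of type $A$ until it reaches $e_0$.

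Lift $Y$ to the plane, starting near $x$. It ends within $o(1)$ of some $j\in\mathbb Z^2$, and (4.3) gives $|j-x|\le|x|+\delta+o(1)$. For small $\delta$ this forces $j=0$.

For fixed $t\in[0,|x|]$, apply (4.3) to the segments on either side of time $tt_*$. We obtain

$$
|Y(t)|\le t+o(1),\qquad|Y(t)-x|\le|x|+\delta-t+o(1).\tag{4.8}
$$

Thus $Y(t)$ is within $C\sqrt\delta+o(1)$ of $tx/|x|$.

Now apply (4.1), with $v=-x/|x|$, to the segment between $t't_*$ and $tt_*$. Its scaled duration is $h=|x|+\delta-t$. By (4.8), its scaled displacement satisfies $v\cdot y\ge h-\delta-o(1)$. For each fixed $\beta>0$, therefore,

$$
\frac{K(t)}n\log\beta\le(\beta-1)h+2\delta+o(1).
$$

Let $L\to\infty$ and then $\delta\to0$. For $\beta>1$ this bounds $K(t)/n$ above by $(|x|-t)(\beta-1)/\log\beta$, and for $\beta<1$ it gives the same expression as a lower bound. Letting $\beta\to1$ from each side shows that $K(t)/n\to|x|-t$.

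We have proved convergence at each fixed $t$. It is uniform for $K$ by monotonicity. It is uniform for $Y$ by (4.3), applied from an arbitrary time down to the next point of a fine grid. ∎

*Proof (of Theorem 2.3).* Use the construction of Lemma 4.2 under $\mathbb P^*$. For each $\delta>0$, Proposition 4.8 shows that, with probability tending to one, the $k$ selected lineages share no event after time $\delta t_*$. Their escape decisions in that period are therefore conditionally independent.

Each decisive event causes an escape with probability $r/s$, and $nr/s\to\rho$. By Proposition 4.8, a lineage meets $n(d+o(1))$ decisive events while travelling a scaled distance $d$ towards the origin. The distances travelled before escape, truncated on reaching $B(0,\delta)$, thus converge to independent exponential variables of rate $\rho$ with the same truncation.

If $\rho<\infty$, the probability of an escape during $(0,\delta t_*]$ is at most $k\rho\delta+o(1)$. If $\rho=\infty$, every lineage escapes after a scaled distance $o(1)$. In either case we may let $\delta\to0$.

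The lineages that never escape pass through $e_0$, and so have merged by time $0$. By Lemmas 4.2 and 4.3, a lineage that escapes is subsequently captured with probability at most

$$
20\,\frac rs\log L+o(1)\longrightarrow0.
$$

Otherwise it follows a free path, and by Lemma 4.3 it stays within $o(L)$ of its point of escape. It thus remains near its own ray and away from the origin, so it merges with no other lineage. This is the radial merger of Definition 2.2. ∎

### 4.6 Recurrent sweeps

We need two facts about free paths, which are the lineages of the neutral model.

**(N1)** Suppose that finitely many free paths start at mutual distances at least $L/\log L$. In time units of $T_L$, their partition converges to Kingman's coalescent, uniformly over such starting positions. This is Theorem 3.3 of Barton, Etheridge and Véber (2010), in the case without large events.

**(N2)** Whenever free paths merge, let the one of lowest index continue and replace the others by independent random walks. In time units of $L^2$ and space units of $L$, the increments of the resulting paths converge to independent Brownian motions of variance $\sigma^2$, from any starting positions.

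To prove (N2), note that two free paths within distance $2\mathcal R$ merge in the next unit of time with probability bounded below. The expected total time that an unmerged pair spends within this distance is therefore bounded. After rescaling, the predictable covariations of different paths tend to zero, and the martingale central limit theorem applies.

*Proof (of Theorem 2.4).* Call the interval between two successive starting times an *epoch*. In either time scale of the theorem, the number of epochs meeting a bounded interval is tight. Since $\nu t_*\to0$, with probability tending to one each of them lasts longer than $t_*$. Likewise, with probability tending to one, no observation time falls in the first $t_*$ units of an epoch. By Lemma 4.5, we may use $\mathbb P^*$ in each epoch.

Consider the part of an epoch after time $t_*$, measuring time from its start. Compare the neutral lineages with the paths that take the second potential parent at recombinant events and the first at all others. By symmetry of the two potential parents, these have the joint law of free paths. They agree with the true lineages until one of them meets a decisive event.

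Relative to the origin of the sweep, the position of such a path at time $t$ is uniform and independent of $w_{t-}$. By (4.4), the expected number of decisive events that it meets after time $t_*$ is at most

$$
\frac{s}{L^2}\,\mathbb E^*\int_{t_*}^\infty H_t\,dt\le1-\frac{\mathbb E^*M_{t_*}}{L^2}.\tag{4.9}
$$

The right side tends to zero by Lemma 4.7.

We may therefore construct the genealogy, with vanishing error, by alternating two operations. We run free paths down to time $t_*$ of the current epoch, and then trace the lineages through its first $t_*$ units. The free paths are independent of the origin of the sweep and of $\mathcal F_{t_*}$.

For distinct limiting positions, almost every origin satisfies the geometric hypothesis of Theorem 2.3. That theorem holds along every convergent sequence of starting positions, so the second operation converges to a radial merger. It takes a vanishing amount of rescaled time, and it leaves distinct blocks at distinct limiting positions.

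In case 2, the free stretches last for a time $O(L^2)$. By (N1) they contain no mergers in the limit, and by (N2) the motion during them is Brownian. Induction on the number of epochs proves the assertion.

In case 1, (N1) gives the pairwise merger rate $1/(1+\gamma)$ during the free stretches. Each stretch that ends in a sweep is much longer than $L^2$. Fix $T$, and condition on the state a time $TL^2$ before its end. By (N1), a merger in the remaining time has vanishing probability.

By (N2), on letting $L\to\infty$ and then $T\to\infty$, the positions of the blocks at the end of the stretch become independent and uniform. They are also asymptotically independent of the preceding history of the partition. In the ensuing radial merger, each block therefore reaches the origin independently with probability $\varphi(\rho)$. Sweeps occur at limiting rate $1-1/(1+\gamma)$, and induction on the number of epochs completes the proof. ∎

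**Remark 4.9.** The identities (4.4) and (4.5) do not use the lower bound on $s$ in (2.2). As in (4.9), the probability that the neutral lineage of a uniformly placed individual ever meets a decisive event is at most $\mathbb P[\mathrm{Fix}]-M_0/L^2$.

If $sL^2\to0$, then (4.5) gives $\mathbb P[\mathrm{Fix}]=(1+O(sL^2))M_0/L^2$. Even conditionally on fixation, selection then alters the lineage with probability only $O(sL^2)$.

Finally, we identify the constant in (1.1). Let $\eta(z)$ be the rate at which two free paths at separation $z$ merge. The neighbourhood size, as defined in EFPS, is $\mathcal N=4\pi\sigma^2/\int\eta$.

**Lemma 4.10.** *If $\mu$ is concentrated at $\mathcal R$, then $\kappa=\mathcal N$.*

*Proof.* In this case $Z_0$ has density $\eta/\int\eta$. The separation process, killed on merging, has jump rates that are symmetric with respect to Lebesgue measure. Let $E$ be an independent exponential time of rate $\varepsilon$. Symmetry and (2.1) give, as $\varepsilon\to0$,

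$$
\int_{\mathbb R^2}\mathbb P_z[\zeta\le E]\,dz
=\left(\int\eta\right)\int_0^\infty e^{-\varepsilon t}q(t)\,dt
\sim\frac{\kappa\int\eta}{\varepsilon\log(1/\varepsilon)}.
$$

We evaluate the left side in a second way. Outside $B=B(0,2\mathcal R)$, the separation is a recurrent random walk of variance $2\sigma^2$. Uniformly over starting points in $B$, the pair merges before $E$ with probability tending to one. The left side is therefore asymptotic to

$$
I=\int_{\mathbb R^2}\mathbb P_z[\text{the walk hits }B\text{ before }E]\,dz.
$$

The expected time that this walk spends in $B$ before $E$, integrated over its starting point, is $|B|/\varepsilon$. By the local limit theorem, the same expected time from any starting point in $B$ is asymptotic to $|B|\log(1/\varepsilon)/(4\pi\sigma^2)$. The strong Markov property now gives

$$
I\sim\frac{4\pi\sigma^2}{\varepsilon\log(1/\varepsilon)}.
$$

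Comparing the two evaluations proves the lemma. ∎
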